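\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\begin{document}

\title{On the Surface Term in the Integral Formulation of Einstein's
Equations: A Criterion for Machian Braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral formulation of Sciama, Waylen and Gilman splits the metric into a
field generated by sources and a surface term, which Mach's Principle requires
to vanish. Dantas conjectured that, on a Randall-Sundrum brane, this constrains
the bulk cosmological constant and the transverse-traceless part of the
projected Weyl tensor. We analyse the surface term at a quiescent big bang,
assuming no symmetry. We prove that it never tends to zero, even in
Robertson-Walker models, so that one can only ask for its finite part to
vanish. This weaker condition forces the big bang to be isotropic. For a
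perfect-fluid brane, under stated asymptotic hypotheses, it holds if and only
if the shear multiplied by the volume element tends to zero at the big bang.
Dantas's conditions are thus neither necessary nor sufficient when the bulk
terms count as sources. When they count as source-free, we again give
necessary and sufficient conditions, and these exclude a negative bulk
cosmological constant.
\end{abstract}

\maketitle

Mach's Principle (MP), in the form given to it by Einstein \cite{ein}, asks
that the metric be determined entirely by matter. General relativity (GR) has
empty solutions, so MP can hold in it only as a rule that selects some
solutions and rejects others \cite{mp}. Al'tshuler \cite{al}, Lynden-Bell
\cite{lynd} and Sciama, Waylen \& Gilman \cite{swg} made such a rule possible
by writing the metric as a retarded integral over sources plus a surface term.
Gilman \cite{gil} classified the non-empty Robertson-Walker models as Machian,
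a conclusion still quoted as the vanishing of the surface term \cite{uru}.
Raine \cite{raine} introduced a different set of conditions and found that they
reject homogeneous fluid models with shear or rotation. Tod \cite{tod} proposed
that Raine's conditions are tied to isotropy of the initial singularity. More
recently, Al'tshuler \cite{al2} observed, with another kernel and on symmetric
backgrounds, that growing modes can invalidate an integral representation.

Braneworlds add a new element, because the metric of a Randall-Sundrum brane
\cite{rs2} also responds to the free gravitational field of the bulk. Dantas
\cite{dantas} carried the integral formulation over to this setting. She argued
qualitatively that a Machian brane needs a constraint on the bulk cosmological
constant $\Lambda^{(5)}$, together with the vanishing of the
transverse-traceless part $E^{TT}_{\mu\nu}$ of the projected Weyl tensor. The
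surface term itself was not evaluated.

In this letter we determine its behaviour for inhomogeneous, fully nonlinear
cosmologies and obtain a necessary and sufficient condition (Theorem 3). We use
signature $-+++$ and $R_{\mu\nu}=R^\alpha{}_{\mu\alpha\nu}$. The operator of
Ref.~\cite{swg} is
\begin{equation}
(L\phi)_{\mu\nu}=\Box\phi_{\mu\nu}+2R_{\mu\alpha\nu\beta}\phi^{\alpha\beta},
\qquad (Lg)_{\mu\nu}=2R_{\mu\nu}.
\label{L}
\end{equation}
It is formally self-adjoint. Let $g=-dt^2+h_t$ on $(0,t_1]\times\Sigma$, where
$\Sigma$ is a closed, connected, orientable 3-manifold and $t$ is proper time
since the big bang. Let $d\mu_t$ be the volume element of $h_t$, and $G$ the
retarded Green function of $L$. For $t>\tau$, Green's identity gives
\begin{equation}
g_{\mu\nu}=2\int_{t'>\tau}G_{\mu\nu}{}^{\alpha'\beta'}R_{\alpha'\beta'}\,dV'
+(S_\tau)_{\mu\nu},\qquad
(S_\tau)_{\mu\nu}=\int_{t'=\tau}\partial_{t'}
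G_{\mu\nu}{}^{\alpha'}{}_{\alpha'}\,d\mu_\tau ,
\label{swg}
\end{equation}
and the field equations express $R_{\alpha'\beta'}$ through the sources.
Equivalently, the surface term is the solution of
\begin{equation}
LS_\tau=0,\qquad S_\tau=g\ \text{ and }\ \nabla_tS_\tau=0\ \text{ at }t=\tau .
\label{cauchy}
\end{equation}

For a smooth, compactly supported symmetric tensor $f$, write
$\langle S,f\rangle=\int S_{\mu\nu}f^{\mu\nu}dV$. The {\it literal Gilman
condition}, as used in Ref.~\cite{dantas}, is that $S_\tau\to0$ as the surface
recedes into the past. We take it in the weak sense
$\langle S_\tau,f\rangle\to0$ for all $f$. Since it will turn out to fail
always, we also need the finite part of $S_\tau$. We define this by analytic
continuation, in the manner of Riesz \cite{riesz}. For large
$\operatorname{Re}z$, put
\begin{equation}
\hat S_z(t,x)=z\int_0^t\tau^{z-1}S_\tau(t,x)\,d\tau .
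\label{mellin}
\end{equation}
We call the spacetime {\it Machian} if every $\langle\hat S_z,f\rangle$
continues meromorphically to a half-plane containing $z=0$ and vanishes at
$z=0$. This prescription discards the terms $\tau^{s}$ with $s\neq0$ and keeps
the constant term. If $\langle S_\tau,f\rangle\to c$, then the integral defining
$\langle\hat S_z,f\rangle$ converges for $\operatorname{Re}z>0$ and tends to
$c$ as $z\downarrow0$. The literal condition therefore implies ours. We say that
there is a {\it source-free remnant} if $\langle S_\tau,f\rangle$ has a finite
nonzero limit for some $f$. A spacetime with a remnant is not Machian, under
this prescription or any other that agrees with ordinary limits.

The equations induced on the brane were derived by Shiromizu, Maeda \& Sasaki
\cite{sms}. For a perfect fluid with velocity $u$, density $\rho$ and pressure
$w\rho$, they are $\nabla^\mu T_{\mu\nu}=0$ and
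\begin{equation}
G_{\mu\nu}=-\Lambda g_{\mu\nu}+\kappa^2T_{\mu\nu}
+\frac{\kappa^2\rho^2}{2\lambda}
\left[u_\mu u_\nu+(1+2w)(g_{\mu\nu}+u_\mu u_\nu)\right]-E_{\mu\nu}.
\label{brane}
\end{equation}
Here $G_{\mu\nu}$ is the Einstein tensor, $\lambda>0$ is the tension,
$\Lambda=\frac12\kappa_5^2(\Lambda^{(5)}+\frac16\kappa_5^2\lambda^2)$, and
$E_{\mu\nu}$ is the traceless projection of the bulk Weyl tensor. We first count
the whole right-hand side as a source in Eq.~(\ref{swg}). Other assignments are
treated at the end.

To describe the big bang, take an orthonormal frame $e_0=\partial_t$, $e_i$,
parallel along $e_0$, so that
\[
\nabla_ie_0=K_{ij}e_j,\qquad\nabla_ie_j=K_{ij}e_0+\gamma_{ijk}e_k,\qquad
[e_0,e_i]=-K_{ij}e_j .
\]
Tensors are represented by their frame components, and the $e_i$ by their
coordinate components. Let $\sigma$ be the shear (the trace-free part of $K$),
$\Theta=t\tr K$ and $D=t\partial_t$. We write $F=O(t^\beta)$ if
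$t^{-\beta}D^j\partial_x^\alpha F$ is bounded for all $j$ and $\alpha$. The big
bang is {\it quiescent} if, for some $\epsilon>0$,
\begin{equation}
tK=k(x)+O(t^\epsilon),\qquad te_i=O(t^\epsilon),\qquad t\gamma=O(t^\epsilon),
\qquad P\equiv\tr k>0 .
\label{quiet}
\end{equation}
The eigenvalues of $k$ are the generalized Kasner exponents, and they may vary
with position. (For singularities of this kind in GR, see
Ref.~\cite{quiescent}.) We put $q=\tr k^2>0$, and we decrease $\epsilon$ when
convenient. Since $D\,d\mu_t=\Theta\,d\mu_t$, there is a smooth volume element
$d\mu_0$ with $d\mu_t=J\,d\mu_0$ and $J=t^P(1+O(t^\epsilon))$.

Our first result uses no field equations, so it applies to branes and to
ordinary GR alike.

\medskip\noindent{\bf Theorem 1.} {\it Suppose the big bang is quiescent.

(i) If $P^2\neq q$ at some point, then
$|\langle S_\tau,f\rangle|\to\infty$ for some $f$.

(ii) If $k$ is not a multiple of the identity at some point, then there is a
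source-free remnant.

\noindent Hence the literal Gilman condition never holds, and a Machian big bang
is isotropic.}
\medskip

The last sentence follows from (i) and (ii), because $k=p\id$ gives
$P^2=3q\ne q$. The proof needs the form of $L$ near $t=0$, a way of constructing
solutions, and a flux identity.

We begin with $L$. Write $\nabla_i=\bar\nabla_i+B_i$, where $\bar\nabla$ is the
connection of $h_t$, and $B_i$ is the derivation with $B_ie_0=K_{ij}e_j$ and
$B_ie_j=K_{ij}e_0$. Then
\[
\Box=-\partial_t^2-(\tr K)\partial_t+B_iB_i
+\bar\Delta+2B_i\bar\nabla_i+(\bar\nabla_iB_i).
\]
The curvature is given by $R_{0i0j}=-(\dot K+K^2)_{ij}$ and
$R_{ijkl}=\bar R_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk}$, while $R_{0ijk}$ is linear
in $\bar\nabla K$. Therefore
\begin{equation}
\mathcal L\equiv-t^2L=D^2+(\Theta-1)D-\mathcal V-\mathcal H .
\label{split}
\end{equation}
Here $\mathcal V$ collects the algebraic terms that are linear in $\dot K$ or
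quadratic in $K$. The operator $\mathcal H$ is
$t^2(\bar\Delta+2B_i\bar\nabla_i)$ plus algebraic terms linear in
$t^2\bar\nabla K$ and $t^2\bar R_{ijkl}$.

The operator $\mathcal V$ does not mix the components $\phi_{0i}$ with the
others. Denote by $(X,Y)$ the tensor with $\phi^0{}_0=X$, $\phi_{ij}=Y_{ij}$ and
$\phi_{0i}=0$. Its trace is $X+\tr Y$, and $g=(1,\id)$. On such a tensor
\[
B_iB_i(X,Y)=\big(2X\tr K^2-2\tr(K^2Y),\ K^2Y+YK^2-2XK^2\big),
\]
and the terms of $R_{\mu\alpha\nu\beta}\phi^{\alpha\beta}$ that enter
$\mathcal V$ are
\[
\big(\tr[(\dot K+K^2)Y],\ X(\dot K+K^2)+K\tr(KY)-KYK\big).
\]
Adding twice the second expression to the first gives
\begin{equation}
\mathcal V(X,Y)=t^2\big(2X\tr K^2+2\tr(\dot KY),\
2X\dot K+2K\tr(KY)+[K,[K,Y]]\big).
\label{V}
\end{equation}
By Eq.~(\ref{quiet}), $t^2\dot K=-k+O(t^\epsilon)$, and $\mathcal V$ tends to a
matrix $M(x)$. Thus
\begin{equation}
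\mathcal L=N-\mathcal R,\qquad N=D^2+(P-1)D-M,
\label{N}
\end{equation}
where $\mathcal R$ is a differential operator in $D$ and $\partial_x$ with
coefficients $O(t^\epsilon)$. If $Y$ commutes with $k$, Eq.~(\ref{V}) gives
$M(X,Y)=2\big(qX-\tr(kY),\,[\tr(kY)-X]k\big)$. We read off two eigenvectors,
both smooth in $x$:
\begin{align}
v_+&=(\sqrt q,-k), & Mv_+&=2(q+\sqrt q)\,v_+, & \tr v_+&=\sqrt q-P,
\nonumber\\
v_0&=(0,\,q\id-Pk), & Mv_0&=0, & \tr v_0&=3q-P^2 .
\label{eig}
\end{align}
The quantity $3q-P^2$ is positive exactly where $k$ is anisotropic.

Next we construct solutions. The method is the usual Fuchsian one, developed
for wave equations on such backgrounds by Ringstr\"om and by Franco-Grisales
\cite{ring}. We prove the version that we need. In the variables
$W=(\phi,D\phi,te_i\phi)$, the equation $\mathcal L\phi=F$ is a symmetric
hyperbolic system in the time $\ln t$, because
$D(te_i\phi)=te_i(D\phi)+(\delta_{ij}-tK_{ij})\,te_j\phi$. Its coefficients are
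$O(1)$. For $F=0$ and $t'\le t$, the standard energy estimate gives
\begin{equation}
\|W(t)\|_m\le C_m\,(t/t')^{a_m}\|W(t')\|_m
\label{energy}
\end{equation}
with constants $C_m$ and $a_m$, where $\|\cdot\|_m$ is the Sobolev norm of order
$m$ for a fixed metric on $\Sigma$. Suppose $\|F\|_m\le Ct^\beta$ with
$\beta>a_m$. Then Duhamel's integral converges at $t=0$ and defines a solution
$\phi=\mathcal GF$ with $\|W\|_m\le C't^\beta$. Letting $t'\to0$ in
Eq.~(\ref{energy}) shows that it is the only solution decaying with an exponent
greater than $a_m$.

\medskip\noindent{\bf Lemma.} {\it Let $x_0\in\Sigma$ and $\beta'<\beta$. If $U$
is a small enough neighbourhood of $x_0$, and $F=O(t^\beta)$ is supported over a
compact subset of $U$, then $\mathcal L\phi=F$ has a smooth solution for which
$|\phi|+|D\phi|$ is at most $Ct^{\beta'}$ over $U$ and at most $Ct^2$
elsewhere.}

\smallskip\noindent{\it Proof.} Write $N\phi=F$ as $Dy=A(x)y+\tilde F$, with
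$y=(\phi,D\phi)$. Choose $b_0\in(\beta',\beta)$ so that no $b_j=b_0+j\epsilon$,
$j\geq0$, is the real part of an eigenvalue of $A(x_0)$. The eigenvalues are
bounded and continuous, so this remains true on a small $U$. Let $\Pi_<$ and
$\Pi_>$ be the spectral projections of $A$ for real parts below and above $b_j$.
They are smooth on $U$. If $\tilde F=O(t^{b_j})$, then
\[
y=\int_0^t(t/t')^A\,\Pi_<\tilde F\,\frac{dt'}{t'}
-\int_t^{t_1}(t/t')^A\,\Pi_>\tilde F\,\frac{dt'}{t'}
\]
is a solution that is $O(t^{b_j})$ and has no larger spatial support. (Spatial
derivatives produce powers of $\ln(t/t')$, which the spectral gap absorbs.) We
can therefore solve $N\phi_0=F$ and $N\phi_{j+1}=\mathcal R\phi_j$ with
$\phi_j=O(t^{b_j})$. For large $l$,
\[
\phi=\phi_0+\dots+\phi_l+\mathcal G\mathcal R\phi_l
\]
solves $\mathcal L\phi=F$. By uniqueness it does not depend on $l$, so it lies
in every Sobolev space and is smooth. The bounds follow from Sobolev embedding,
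since only the last term is present outside $U$. \hfill$\square$
\medskip

For the flux identity, let $L\psi=0$. Take a smooth function $\eta(t)$ equal to
1 near $t=0$ and to 0 near $t_1$. Then $f=L(\eta\psi)$ has compact support.
Green's identity and Eq.~(\ref{cauchy}) give, for small $\tau$,
\begin{equation}
\langle S_\tau,f\rangle=\int_{t=\tau}\partial_t\tr\psi\;d\mu_\tau
=\int_\Sigma\tau^{P-1}\big(1+O(\tau^\epsilon)\big)\tr D\psi\;d\mu_0 .
\label{flux}
\end{equation}

\smallskip\noindent{\it Proof of Theorem 1.} Let $x_0$ be the point in question,
and let $\chi\ge0$, $\chi\not\equiv0$, be a smooth function supported in a small
neighbourhood $U$ of $x_0$.

(i) The equation $r(r+P-1)=2(q+\sqrt q)$ has a negative root $r(x)$ and a
positive root $s=1-P-r$. By Eq.~(\ref{eig}), $\psi_*=\chi t^rv_+$ satisfies
$N\psi_*=0$. Choose $U$ so that $\sqrt q-P$ keeps its sign, and so that $r$ and
$P$ stay within $\epsilon/8$ of their values $r_0$ and $P_0$ at $x_0$. Then
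$\mathcal L\psi_*=O(t^{r_0+3\epsilon/4})$. The Lemma gives an exact solution
$\psi$ with $|D(\psi-\psi_*)|\le Ct^{r_0+\epsilon/2}$ over $U$. The contribution
of $\psi_*$ to Eq.~(\ref{flux}) is
\[
\int\chi\,r\,(\sqrt q-P)\,\tau^{-s}\big(1+O(\tau^\epsilon)\big)\,d\mu_0 .
\]
This diverges, and its modulus is at least $c\,\tau^{-s_0+\epsilon/4}$, with
$c>0$ and $s_0=s(x_0)$. The contribution of $\psi-\psi_*$ is at most
$C\tau^{-s_0+3\epsilon/8}+C\tau$, which is negligible in comparison.

(ii) If $P\equiv1$ near $x_0$, let $\ell=\ln t$. Otherwise move $x_0$ slightly,
so that $P\ne1$ on $U$, and let $\ell=t^{1-P}/(1-P)$. In both cases
$D\ell=t^{1-P}$, and $\psi_*=\chi\ell v_0$ satisfies $N\psi_*=0$. Correct
$\psi_*$ as in (i), now with $r=1-P$ and $s=0$. The correction contributes at
most $C\tau^{3\epsilon/8}+C\tau$, so
$\langle S_\tau,f\rangle\to\int\chi\,(3q-P^2)\,d\mu_0>0$. \hfill$\square$
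\medskip

The failure of the literal condition can be checked by hand in a flat
Robertson-Walker model with scale factor $a$ and Hubble rate $H$. There
$S_\tau=(X(t),y(t)\id)$, and Eq.~(\ref{V}) shows that $Z=\sqrt3\,y-X$ obeys
\[
\frac{d}{dt}(a^3\dot Z)=a^3(6H^2-2\sqrt3\,\dot H)Z,\qquad
Z(\tau)=\sqrt3-1,\quad\dot Z(\tau)=0 .
\]
If $\dot H\le0$, then $Z\ge\sqrt3-1$ at all later times, however early $\tau$ is
taken. This argument also covers such models with an infinite past.

We now ask which isotropic big bangs are Machian. Let $k=p\id$, with $p$
constant and $0<p<1$. The frame satisfies
$D(t^pe_i)=-(tK-p\id)_{ij}\,t^pe_j$, a linear system with coefficients
$O(t^\epsilon)$. By Gr\"onwall's inequality, $t^pe_i$ and its dual coframe are
$O(1)$. Hence
\begin{equation}
te_i=O(t^{1-p}),\qquad t\gamma=O(t^{1-p}),\qquad
t^2\bar R_{ijkl}=O(t^{2-2p}),
\label{frame}
\end{equation}
and the coefficients of $\mathcal H$ are $O(t^{1-p})$. The matrix $M$ is
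constant and has three blocks, with the following eigenvalues:
\begin{equation}
\text{scalar }(X,y\id):\ 6p^2\pm2\sqrt3\,p;\qquad
\text{vector }\phi_{0i}:\ 4p^2+2p;\qquad
\text{trace-free }Y:\ 0 .
\label{blocks}
\end{equation}
The first and third follow from Eq.~(\ref{V}). For the second, apply
$\mathcal V$ to $e_0\otimes e_1+e_1\otimes e_0$. In the limit, $t^2B_iB_i$
contributes $(4+1+1)p^2$ and the curvature contributes $-2p(p-1)$.

To establish the existence of a finite part we need an asymptotic expansion. We
call a quiescent big bang {\it regular} if, for some integer $n$, the quantities
$tK$, $te_i$ and $t\gamma$ are smooth functions of $(t^{1/n},x)$ up to $t=0$.

\medskip\noindent{\bf Theorem 2.} {\it A regular big bang with $k=p\id$ and
rational $p\in(0,1)$ is Machian in each of the following cases:

(a) $p\le1/3$ and $tK=p\id+O(t^{1-p})$;

(b) $p\ge1/3$ and $\sqrt{25p^2+2p+1}$ is irrational;

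(c) the metric is Robertson-Walker.}

\smallskip\noindent{\it Proof.} Differentiating Eq.~(\ref{mellin}) and using
Eq.~(\ref{cauchy}), we get
\begin{equation}
\mathcal L\hat S_z=z(z-1+\Theta)\,t^zg .
\label{Sz}
\end{equation}
By Eq.~(\ref{energy}), $\hat S_z$ has $\|W\|_m\le Ct^{\operatorname{Re}z}$ when
$\operatorname{Re}z>a_m$, and it is the only such solution.

Look for a formal solution $\sum_rt^{z+r}c_r(z,x)$, with
$r=0,\frac1n,\frac2n,\dots$, and put $I(\zeta)=\zeta(\zeta+3p-1)-M$. Expanding
$\mathcal R$ and $\Theta$ in powers of $t^{1/n}$ gives
\[
I(z)\,c_0=z(z+3p-1)\,g,\qquad I(z+r)\,c_r=d_r\quad(r>0).
\]
Here $d_r$ is the sum of a term $z\,\Theta_r(x)g$ and of a linear differential
expression in the earlier coefficients, polynomial in $z$. Each $c_r$ is thus a
finite sum of smooth tensors multiplied by rational functions of $z$. We claim
that every $c_r$ vanishes at $z=0$. By induction, it suffices to show that
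$I(r)$ is invertible on each block in which the right-hand side is not
identically zero.

On the scalar block $I(r)$ is always invertible, because $r(r+3p-1)$ is rational
and $6p^2\pm2\sqrt3\,p$ is not. This settles $c_0$, which lies in that block and
is independent of $x$. It also settles case (c), where the same is true of every
$c_r$.

In case (b), $r(r+3p-1)>0$ for $r>0$, so the trace-free block is invertible. So
is the vector block, because $r(r+3p-1)=4p^2+2p$ has discriminant $25p^2+2p+1$
and hence no rational root.

In case (a), both $\Theta-3p$ and the coefficients of $\mathcal R$ are
$O(t^{1-p})$. Thus $d_r=0$ and $c_r=0$ for $0<r<1-p$. For $r\ge1-p$ we have
$r(r+3p-1)>0$, so the trace-free block is invertible. A vector component can be
generated from the other blocks only by $\mathcal H$. Since $\bar\nabla c_0=0$,
the tensor $\mathcal Hc_0$ involves only $t^2\bar\nabla K$ and
$t^2\bar R_{ijkl}$, and both are $O(t^{2-2p})$. Acting on the later terms,
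$\mathcal H$ also produces only orders $r\ge2-2p$. Hence $d_r$ has no vector
component for $r<2-2p$. For $r\ge2-2p$,
\[
r(r+3p-1)-4p^2-2p\ \ge\ 2-2p-6p^2\ >\ 0 .
\]
This proves the claim.

Finally, fix $m\geq3$ and truncate the series at an order $r_*>a_m+1$. The
truncated sum satisfies Eq.~(\ref{Sz}) up to an error $-t^{z+r_*}F_z$, where
$F_z$ is a finite sum of $O(1)$ tensors multiplied by rational functions of $z$
that vanish at $z=0$. For large $\operatorname{Re}z$, uniqueness gives
\[
\hat S_z=\sum_{r<r_*}t^{z+r}c_r+\mathcal G\big(t^{z+r_*}F_z\big).
\]
The right-hand side is meromorphic for $\operatorname{Re}z>-1$ and vanishes at
$z=0$. \hfill$\square$
\medskip

Case (c) gives a precise sense in which Robertson-Walker models are Machian.
Case (b) includes $p=1/2$, the value for radiation in GR. There, a regular
isotropic big bang is Machian however inhomogeneous it is, while a Kasner-like
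one is not. This is a counterpart, for Gilman's surface term, of the connection
proposed by Tod \cite{tod}.

On a brane, isotropy of the big bang is not enough. Maartens, Sahni \& Saini
\cite{mss} found in Bianchi I models that, for $w>0$, the $\rho^2$ term
dominates the shear and makes the singularity isotropic. We now show that the
surface term still detects the subdominant shear.

\medskip\noindent{\bf Theorem 3.} {\it Let a brane satisfy Eq.~(\ref{brane})
and $\nabla^\mu T_{\mu\nu}=0$, with constant $w\ge0$ and any $\Lambda^{(5)}$.
Put $p=1/[3(1+w)]$. Suppose that its big bang is quiescent and that
\begin{equation}
t\rho=\rho_0(x)+O(t^\epsilon)\ \text{ with }\rho_0>0,\qquad
u_i=O(t^\epsilon),\qquad E_{\mu\nu}=O(t^{-1-p}).
\label{hyp}
\end{equation}
Then the limit
\begin{equation}
Q_{ij}(x)=\lim_{t\to0}t^{3p}\sigma_{ij}=\lim_{t\to0}J\sigma_{ij}
\label{Q}
\end{equation}
exists. If $Q\not\equiv0$, there is a source-free remnant. If $w$ is rational
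and the big bang is regular, the brane is Machian if and only if $Q\equiv0$.}
\medskip

The first hypothesis in Eq.~(\ref{hyp}) says that the $\rho^2$ term contributes
at leading order. The last allows anisotropic and inhomogeneous bulk fields as
large as dark radiation, which grows like $t^{-4p}$.

\smallskip\noindent{\it Proof.} Multiply the conservation law
$u^\mu\partial_\mu\ln\rho+(1+w)\nabla_\mu u^\mu=0$ by $t$ and let $t\to0$. This
gives $P=3p$. The trace-free (TF) part of
$R_{ij}=\dot K_{ij}+K_{ij}\tr K+\bar R_{ij}$ is
\begin{equation}
D(t\sigma)+(\Theta-1)\,t\sigma=t^2(R_{ij}-\bar R_{ij})^{TF}.
\label{shear}
\end{equation}
The right-hand side is $O(t^\epsilon)$ by Eqs.~(\ref{brane}), (\ref{quiet}) and
(\ref{hyp}), so $(3p-1)k^{TF}=0$. If $w=0$, then $Q=k^{TF}$, and Theorem 1(ii)
gives a remnant unless $Q\equiv0$. In all remaining cases $k=p\id$, and
Eq.~(\ref{frame}) holds.

The Codazzi equation now gives $t^2G_{0i}=O(t^{1-p})$. Since
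$G_{0i}=\kappa^2(1+w)\rho(1+\rho/\lambda)u_0u_i-E_{0i}$, it follows that
$u_i=O(t^{1-p})$. The right-hand side of Eq.~(\ref{shear}) is therefore
$O(t^{1-p})$, which means that $D(J\sigma)=O(t^{2p})$. So $Q$ exists and is
smooth, and with $\delta=1-3p$,
\begin{equation}
t\sigma=t^\delta Q\,\big(1+O(t^\epsilon)\big)+O(t^{1-p}).
\label{sig}
\end{equation}

For the trace, let $\Omega=\kappa^2t^2\rho^2/2\lambda$. Up to terms
$O(t^{1-p})$, the Hamiltonian constraint and the Raychaudhuri equation are
\[
\tfrac13\Theta^2-\tfrac12|t\sigma|^2=\Omega,\qquad
D\Theta-\Theta+\tfrac13\Theta^2+|t\sigma|^2=-(2+3w)\Omega .
\]
Eliminating $\Omega$ and writing $\Theta=3p+y$, we find
\[
Dy+y=-(1+w)y^2+\tfrac32w|t\sigma|^2+O(t^{1-p}).
\]
Since $y=O(t^\epsilon)$, the function $y$ equals the average of the right-hand
side over $(0,t)$. Each use of this fact doubles the known decay exponent of
$y$, until that of the last two terms is reached.

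If $Q\equiv0$, we obtain $y=O(t^{1-p})$ and hence $tK=p\id+O(t^{1-p})$. For
rational $w$ and a regular big bang, Theorem 2(a) shows that the brane is
Machian.

If $Q\not\equiv0$, then $w>0$ and $0<\delta<1-p$. We obtain
$y=O(t^{\min(2\delta,1-p)})$, so that, for a small $\epsilon>0$,
\[
tK=p\id+t^\delta Q+O(t^{\delta+\epsilon}),\qquad
t^2\dot K=-p\id-3p\,t^\delta Q+O(t^{\delta+\epsilon}).
\]
With $|Q|^2=\tr Q^2$, Eq.~(\ref{V}) gives
\[
\mathcal V(0,Q)=t^\delta|Q|^2\,(-6p,\,2p\id)+O(t^{\delta+\epsilon}).
\]
It also shows that
\[
v=\frac{\big(1-3p,\ (p-1)\id\big)}{1-3p^2}\qquad\text{satisfies}\qquad
Mv=(6p,-2p\id),\quad\tr v=-\frac{2}{1-3p^2}.
\]
Take a cutoff $\chi\geq0$ supported near a point where $Q\neq0$, and set
$\psi_*=\chi\,[(0,Q)+t^\delta|Q|^2v]$. The operator $D^2+(3p-1)D$ annihilates
both $1$ and $t^\delta$. The terms of order $t^\delta$ in $\mathcal V\psi_*$
cancel, and $\mathcal H\psi_*=O(t^{1-p})$. Hence
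$\mathcal L\psi_*=O(t^{\delta+\epsilon})$. By the Lemma there is an exact
solution $\psi$ with $|D(\psi-\psi_*)|\le Ct^{\delta+\epsilon/2}$. Since
$P-1=-\delta$, Eq.~(\ref{flux}) yields
\begin{equation}
\lim_{\tau\to0}\langle S_\tau,f\rangle
=-\frac{2(1-3p)}{1-3p^2}\int_\Sigma\chi\,|Q|^2\,d\mu_0\ \neq\ 0 .
\label{remnant}
\end{equation}
This is a source-free remnant. \hfill$\square$
\medskip

Two known families show that this criterion is independent of $E^{TT}_{\mu\nu}$
and of $\Lambda^{(5)}$. The first consists of the Robertson-Walker branes in a
Schwarzschild-anti-de Sitter bulk \cite{frw}, for which
\[
H^2=\frac{\Lambda}{3}+\frac{\kappa^2\rho}{3}\Big(1+\frac{\rho}{2\lambda}\Big)
-\frac{k_0}{a^2}+\frac{\mathcal C}{a^4},\qquad\rho\propto a^{-3(1+w)} .
\]
They satisfy Eq.~(\ref{hyp}) and have $Q=0$. They are also regular for rational
$w\ge0$. To see this, choose a positive integer $j$ such that $3wj$ is an
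integer, and put $b=a^{1/j}$ and $n=j/p$. Then $b^{2n}H^2$ is a polynomial in
$b$, positive at $b=0$. So $t/b^n$ is analytic and positive there, and $b$, $tH$
and $t/a$ are analytic in $t^{1/n}$. These branes are therefore Machian for
every $\Lambda^{(5)}$ and every $\mathcal C$. Yet for $\mathcal C\neq0$ the
tensor $E_{\mu\nu}$ is nonzero, traceless and divergence-free.

The second family consists of the Bianchi I solutions of Eq.~(\ref{brane}) with
$E_{\mu\nu}=0$ and $w>0$ \cite{mss}. They obey the same equation for $H$, with
the last two terms replaced by $|\sigma|^2/6$ and with $\sigma\propto a^{-3}$.
They satisfy Eq.~(\ref{hyp}) and have $Q\ne0$, so they are not Machian.

Inhomogeneous Machian branes also exist. Take any analytic metric $h_0$ and any
analytic function $c$ on $\Sigma$, and consider comoving dust with
\[
h_t=t^{2/3}e^{2\varphi}h_0,\qquad\rho=\rho_0e^{-3\varphi}/t,\qquad
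\kappa^2\rho_0^2/\lambda=2/3 .
\]
The dust is conserved. If Eq.~(\ref{brane}) is used to define $E_{\mu\nu}$, the
only remaining requirement is $E^\mu{}_\mu=0$, which reads
\[
6D^2\varphi+2D\varphi+12(D\varphi)^2-\tfrac23(1-e^{-6\varphi})
+t^{4/3}\bar R[e^{2\varphi}h_0]=\kappa^2\rho_0\,te^{-3\varphi}+4\Lambda t^2 ,
\]
where $\bar R[\,\cdot\,]$ is the scalar curvature. With $\xi=t^{1/3}$,
$\vartheta=\xi\partial_\xi$ and $\varphi=\xi^2(c+\omega)$, this takes the form
\[
\vartheta(\vartheta+5)\,\omega
=\xi\,\Phi(\xi,x,\omega,\vartheta\omega,\partial_x\omega,\partial_x^2\omega),
\]
with $\Phi$ analytic. By the theorem of G\'erard \& Tahara \cite{gt}, such an
equation has a unique local analytic solution vanishing at $\xi=0$, provided no
characteristic exponent is a positive integer. Here the exponents are $0$ and
$-5$. The local solutions patch together over $\Sigma$ by uniqueness. The
resulting big bang is regular and has $\sigma=0$. The terms of order $t^{-2}$ in
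Eq.~(\ref{brane}) cancel, leaving $E_{\mu\nu}=O(t^{-4/3})$, so Theorem 3 shows
that the brane is Machian. In this example and in the Bianchi I example, the
conditions $\nabla^\mu T_{\mu\nu}=0$ and $E^\mu{}_\mu=0$ are the
five-dimensional constraints for analytic data on the brane. The
Cauchy-Kovalevskaya theorem therefore supplies a bulk near the brane
\cite{embed}. We make no claim about its global structure.

It remains to consider Dantas's proposal that some bulk terms be counted as
source-free. Remove a smooth symmetric tensor $\mathcal E_{\mu\nu}$ from the
source $R_{\mu\nu}$ in Eq.~(\ref{swg}), and add its retarded field to the
surface term. The new source-free term $S'_\tau$ obeys $LS'_\tau=2\mathcal E$
for $t>\tau$. For every test tensor $f$ and all small $\tau$, then,
\[
\langle S'_\tau,Lf\rangle=2\langle\mathcal E,f\rangle .
\]
So there is a remnant unless $\mathcal E=0$, in which case $S'_\tau=S_\tau$. The
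terms singled out in Ref.~\cite{dantas} contribute
$\mathcal E_{\mu\nu}=\frac12\kappa_5^2\Lambda^{(5)}g_{\mu\nu}-E^{TT}_{\mu\nu}$
to $R_{\mu\nu}$, and the trace and trace-free parts must vanish separately. With
this assignment, a regular brane with rational $w$ that satisfies the hypotheses
of Theorem 3 is Machian if and only if
\begin{equation}
\Lambda^{(5)}=0,\qquad E^{TT}_{\mu\nu}=0,\qquad Q_{ij}=0 .
\label{final}
\end{equation}
If only $E^{TT}_{\mu\nu}$ is reassigned, the first condition is dropped.

In summary, the surface term of Sciama, Waylen and Gilman does not tend to zero
at any quiescent big bang, and its finite part can vanish only if the big bang
is isotropic. For the regular perfect-fluid branes of Theorem 3 with rational
$w$, the only obstruction is $Q_{ij}$, the limit at the singularity of the
trace-free part of the gravitational momentum. The condition
$E^{TT}_{\mu\nu}=0$ is necessary only if $E^{TT}_{\mu\nu}$ is declared
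source-free, and even then it is not sufficient. Declaring $\Lambda^{(5)}$
source-free as well excludes the Randall-Sundrum bulk. These results concern the
operator (\ref{L}) of the induced metric and the surfaces of constant proper
time. They do not cover oscillatory singularities, other kernels, Raine's
conditions, or an integral representation of the bulk metric.

\end{document}
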